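\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\HR}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\mm}{\mathsf m}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\CC}{\mathbf C}
\newcommand{\LS}{\mathbf{LS}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[One-sided spectral criteria]{One-sided spectral criteria for entropic curvature\\ and concentration of Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

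\begin{abstract}
Rapaport and Samson derived convex concentration and a modified logarithmic Sobolev inequality for Ising models from a local criterion for entropic curvature. We strengthen their theorem in three ways. A weighted criterion doubles their range of inverse temperatures and gives positive curvature for the Curie-Weiss model up to its critical point. Their concentration bounds hold, with dimension-free constants, whenever the interaction matrix $J$ satisfies $\lmax(\tanh J)<1$. Finally, concentration and the logarithmic Sobolev inequality survive a negative semidefinite interaction of any rank and norm whose diagonal is at most $c/\log n$. In particular they hold with universal constants if $\lmax(J)\le c/\log n$. This order is optimal: they can fail when $\lmax(J)\le 80/\log n$, so the condition $\lmax(J)<1$ is not sufficient. We also disprove the conjecture of Rapaport and Samson on midpoints.
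\end{abstract}
\maketitle

\section{Introduction and outline}

This section describes the problem, the earlier results and the plan of the paper. It ends with the main theorem.

Following L\'eonard \cite{Leo}, Samson \cite{Sam} defined the entropic curvature of a graph through the convexity of entropy along Schr\"odinger bridges at zero temperature. Rapaport and Samson \cite{RS} bounded this curvature from below by a local quantity. Their main application concerns the Ising measures
\[\mu(x)=\mu_{J,h}(x)\propto\exp\big(\tfrac12\langle x,Jx\rangle+\langle h,x\rangle\big),\qquad x\in\{-1,1\}^n,\quad n\ge2.\]
The diagonal of the symmetric matrix does not affect the measure, and the letter $J$ always denotes a matrix with zero diagonal (it is $\beta W$ in \cite{RS}). Let $\sigma_i$ flip the $i$-th spin and let $\partial_if=f\circ\sigma_i-f$. For $\rho>0$ consider the following properties.
\begin{itemize}[leftmargin=4em]
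\item[$\CC(\rho)$:] For all $s\ge0$, one has $\mu(F\ge\mu[F]+s)\le e^{-2\rho s^2/n}$ if $F$ is $1$-Lipschitz for the Hamming distance, and
\[\mu(F\ge\mu[F]+s)\le e^{-\rho s^2/8},\qquad \mu(F\le\mu[F]-s)\le e^{-\rho s^2/8}\]
if $F$ is convex on $[-1,1]^n$ and $1$-Lipschitz for the Euclidean distance.
\item[$\LS(\rho)$:] For all $f>0$, one has $\rho\Ent_\mu(f)\le\int\sum_i[\partial_i\log f]_-[\partial_if]_-\,d\mu$.
\end{itemize}
Theorem 1 of \cite{RS} gives both properties with the constant
\[\rho_{\rm RS}(J)=1-2\lmax(J)-2\lmax(|J|)\,k(2|J|_{\max}),\qquad k(s)=(e^s-1-s)/s,\]
when it is positive. Here $|J|=(|J_{ij}|)$ and $|J|_{\max}=\max|J_{ij}|$. For the Curie-Weiss model this covers half of the high temperature phase, and reaching the critical point with positive curvature is left open in \cite{RS}. More generally, the analogy with log-concave measures suggests that $\lmax(J)<1$ alone might imply both properties.

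Several results point in this direction. Logarithmic Sobolev and Poincar\'e inequalities hold if $\lmax(J)-\lmin(J)<1$ \cite{BB,EKZ,AJKPV,CE}. Mikulincer and Sohn \cite{MS} allow in addition one large negative eigenvalue. For the Sherrington-Kirkpatrick model with couplings of variance $\beta^2/n$, Wang \cite{Wan} proves a modified logarithmic Sobolev inequality for $\beta<1/2$, and the spectral gap at zero field is known beyond this value \cite{BLO,OAI}. Guo, Spielman and Zhang \cite{GSZ} prove a Poincar\'e inequality under the sole condition $\lmax(\tanh J)<1$, where $\tanh$ acts entrywise.

After recalling the framework in Section \ref{sframe}, we give in Section \ref{sgraph} a weighted criterion for the curvature of any finite graph space. Section \ref{sising} contains the results on Ising models, and Section \ref{slimits} contains two counterexamples. The lemmas are in Appendix A and the remaining proofs in Appendix B.

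To state the main theorem, let $E_\theta$ be the matrix with entries $e^{\theta|J_{ij}|}-1-\theta|J_{ij}|$, and let $J_+$ be the positive part of $J$ in the spectral sense. Set
\begin{align*}
\rho(J)&:=\max_{0\le\theta\le1}\big\{1-\lmax(J)+(1-\theta)\lmin(J)-\lmax(E_\theta)\big\},\\
\rho_+(J)&:=1-\lmax(J)-C_0\log n\,\max_i(J_+)_{ii},
\end{align*}
where $C_0$ is the universal constant of Theorem \ref{tate}.

\begin{theorem}\label{tmain}
The first three statements hold for every field $h\in\R^n$.
\begin{enumerate}[(i)]
\item If $\rho=\rho(J)>0$, then $\mu_{J,h}$ has positive entropic curvature and satisfies $\CC(\rho)$ and $\LS(\rho)$.
\item If $\gamma=1-\lmax(\tanh J)>0$, then $\mu_{J,h}$ satisfies $\CC(\gamma^2/40)$.
\item If $\rho=\rho_+(J)>0$, then $\mu_{J,h}$ satisfies $\CC(\rho/2)$ and $\LS(\rho)$. In particular, $\CC(1/4)$ and $\LS(1/2)$ hold as soon as $\lmax(J)\le1/(4C_0\log n)$.
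\item For all large $n$ there is a matrix $J$ with $\lmax(J)\le80/\log n$ such that $\mu_{J,0}$ satisfies neither $\CC(\rho)$ nor $\LS(\rho)$ for any $\rho>9/\sqrt n$.
\end{enumerate}
\end{theorem}

\noindent{\bf Comments:}
\begin{enumerate}[(a)]
\item The choice $\theta=1$ and the Perron-Frobenius theorem give $\rho(J)\ge\rho_{\rm RS}(J/2)$. So (i) contains \cite[Theorem 1]{RS} and doubles its range of inverse temperatures for every model. The choice $\theta=0$ gives positive curvature for the Curie-Weiss model $J_{ij}=\beta$ for all $0\le\beta<1/n$.

For the Sherrington-Kirkpatrick model, $\rho(J)\ge1-2\beta-\beta^2/2-o(1)$ with high probability. The curvature is therefore positive for $\beta<\sqrt6-2\approx0.449$, against $\beta<1/4$ in \cite{RS}. For this model we do not extend the range of the functional inequalities of \cite{Wan,BLO,OAI}.
\item The Poincar\'e inequality of \cite{GSZ} holds for all fields, so it yields Gaussian tails for linear functions. Item (ii) uses it to obtain Gaussian tails for Lipschitz and convex functions, with no dependence on $\lmin(J)$.
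\item Item (iii) involves only the positive spectrum of $J$. It is not covered by the condition of \cite{GSZ} (see the comments on Theorem \ref{tate}). Together, (iii) and (iv) show that $1/\log n$ is the exact order of the threshold for a criterion that uses only $\lmax(J)$.
\item Two questions are left open. We do not know whether the hypothesis of (ii) implies $\LS(\rho)$ with $\rho$ depending only on $\gamma$. We also do not know whether $\log n$ can be replaced by $\log(2+\|J\|)$ in (iii).
\end{enumerate}

\section{Framework - bridges at zero temperature}\label{sframe}

Let $(\X,d,m,L)$ be a finite graph space: $\X$ is a finite connected graph with distance $d$, and $L$ is a generator, reversible for $m$, with $L(x,y)>0$ exactly on the edges. Let $S_k(z)$ be the sphere of radius $k$ around $z$. Let $[x,y]$ be the union of the geodesics from $x$ to $y$, and $]x,y[\,=[x,y]\setminus\{x,y\}$. Relative entropy is denoted by $\HR$. Put
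\[R(x,y)=m(x)\frac{L^{d(x,y)}(x,y)}{d(x,y)!},\qquad
\nu_t^{x,y}(z)=\1_{[x,y]}(z)\frac{R(x,z)R(z,y)}{m(z)R(x,y)}\,t^{d(x,z)}(1-t)^{d(z,y)}.\]
Given probability measures $\nu_0,\nu_1$, let $\widehat\pi$ minimize $\HR(\cdot|R)$ among their $W_1$-optimal couplings. This is the coupling selected by the slowing down procedure of \cite{Leo,Sam}, since $m(x)e^{\gamma L}(x,y)\sim\gamma^{d(x,y)}R(x,y)$ as $\gamma\to0$. The bridge at zero temperature is $\widehat\nu_t=\sum_{x,y}\widehat\pi(x,y)\nu_t^{x,y}$.

The curvature associated with a cost $T$ is the supremum of the real numbers $k$ such that
\begin{equation}\label{conv}
\HR(\widehat\nu_t|m)\le(1-t)\HR(\nu_0|m)+t\HR(\nu_1|m)-\tfrac12t(1-t)\,k\,T(\widehat\pi)
\end{equation}
for all $\nu_0,\nu_1$ and $t\in(0,1)$. As in \cite{RS}, the entropic curvature $\kappa$ corresponds to $T_2(\widehat\pi)=\iint d(d-1)\,d\widehat\pi$, and $\kappa_1$ corresponds to $W_1^2(\nu_0,\nu_1)$. On the hypercube, $\widetilde\kappa_2$ corresponds to Marton's cost
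\[\widetilde T_2(\widehat\pi)=\int\sum_ip_i^2\,d\nu_0+\int\sum_iq_i^2\,d\nu_1,\qquad p_i(x)=\widehat\pi(y_i\ne x_i\,|\,x),\quad q_i(y)=\widehat\pi(x_i\ne y_i\,|\,y).\]

\section{A weighted criterion for any finite graph space}\label{sgraph}

For $z''\in S_2(z)$ and $a:S_1(z)\to\R_+$, set
\[\Pi_{z,z''}(a)=L^2(z,z'')\prod_{z'\in]z,z''[}\Big(\frac{a(z')}{L(z,z')}\Big)^{2\ell(z')},\qquad\ell(z')=\frac{L(z,z')L(z',z'')}{L^2(z,z'')}.\]
Call a pair $a,b:S_1(z)\to\R_+$ \emph{admissible} if $d(u,w)=2$ whenever $a(u)b(w)>0$. For a symmetric real function $\omega$ on the pairs of vertices at distance two, define
\[\Gamma_z^\omega(a,b)=|a|_1^2+|b|_1^2-\sum_{z''\in S_2(z)}e^{\omega(z,z'')}\big(\Pi_{z,z''}(a)+\Pi_{z,z''}(b)\big)+2\sum_{u,w}\omega(u,w)a(u)b(w).\]
The last sum runs over $u,w\in S_1(z)$ with $d(u,w)=2$.

\begin{theorem}\label{tgraph}
If $\Gamma_z^\omega(a,b)\ge k|a|_1|b|_1$ for all $z$ and all admissible pairs, then $\kappa\ge k$. If $k\ge0$ and $\Gamma_z^\omega(a,b)\ge\frac k4(|a|_1+|b|_1)^2$ for all $z$ and all admissible pairs, then also $\kappa_1\ge k$.
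\end{theorem}

\noindent{\bf Comments:} Let $K=\max_z\max_{|a|_1=1}\sum_{z''}\Pi_{z,z''}(a)$. The constant weight $\omega=-\log K$ gives $\kappa\ge-2\log K$, which is the local form of \cite[Theorem 2]{RS}. A non-constant weight moves part of the contribution of a pair of vertices to its midpoints. There the incoming velocity $a$ and the outgoing velocity $b$ are estimated together. This is the source of the factor two in Theorem \ref{tmain}(i).

\section{Applications to Ising models on the discrete hypercube}\label{sising}

We write $\E_i$, $\Var_i$ and $\Ent_i$ for expectation, variance and entropy conditionally on $(x_j)_{j\ne i}$.

\subsection{Entropic curvature}
As in \cite{RS}, take $m=\mu_{J,h}$ and $L(x,y)=\sqrt{m(y)/m(x)}$ on the edges.

\begin{theorem}\label{tcurv}
One always has $\widetilde\kappa_2\le1-\lmax(J)$. If $\rho=\rho(J)>0$, then
\[\widetilde\kappa_2\ge\rho,\qquad\kappa\ge4\rho/n,\qquad\kappa_1\ge4\rho/n,\]
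and $\mu_{J,h}$ satisfies $\CC(\rho)$ and $\LS(\rho)$.
\end{theorem}

\noindent{\bf Comments:} This contains Theorem \ref{tmain}(i). For the Curie-Weiss model with $\beta<1/n$ it gives $1-n\beta\le\widetilde\kappa_2\le1-(n-1)\beta$. More generally, if $\max_i\sum_jJ_{ij}^2\to0$ and $\limsup\lmax(J)<1$, then $\widetilde\kappa_2=1-\lmax(J)+o(1)$.

\subsection{From Poincar\'e inequalities to concentration}
A Poincar\'e inequality gives only exponential tails in general. It gives Gaussian tails when it holds under all external fields.

\begin{theorem}\label{tconc}
Let $\mu$ have full support on $\{-1,1\}^n$ and let $0<\gamma\le1$. Assume that every tilt $\mu_h\propto e^{\langle h,x\rangle}\mu$ satisfies
\begin{equation}\label{poinc}
\gamma\Var_{\mu_h}(f)\le\sum_i\mu_h[\Var_if]\qquad\text{for all }f.
\end{equation}
Then every $F$ with $\max_{i,x}|\partial_iF(x)|\le\gamma/\sqrt{10}$ satisfies, for either choice of the sign,
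\begin{equation}\label{bg}
\log\mu[e^F]\le\mu[F]+\frac12\log\mu\Big[\exp\Big(\frac{10}{\gamma^2}\sum_i[\partial_iF]_\pm^2\Big)\Big].
\end{equation}
Moreover $\mu$ satisfies $\CC(\gamma^2/40)$.
\end{theorem}

\noindent{\bf Comments:} Bobkov and G\"otze \cite{BG} derive inequalities of the form \eqref{bg} from logarithmic Sobolev inequalities. Theorem \ref{tmain}(ii) follows from Theorem \ref{tconc} and the result of \cite{GSZ}, recalled in Lemma \ref{lgsz}.

\subsection{Negative semidefinite interactions}

\begin{theorem}\label{tcov}
There is a universal constant $c>0$ with the following property. If $N\succeq0$ and $\max_iN_{ii}\le\varepsilon\le c/\log n$, then for every $h\in\R^n$,
\[\Cov(\mu_{-N,h})\preceq(1+10\varepsilon)\diag\big(\Var_{\mu_{-N,h}}(x_i)\big).\]
\end{theorem}

\begin{theorem}\label{tate}
There is a universal constant $C_0\ge65$ with the following property. Let $P,N\succeq0$ satisfy
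\[\rho:=1-\lmax(P)-C_0\log n\,\max_iN_{ii}>0.\]
Then for every $h$ the measure $\mu=\mu_{P-N,h}$ satisfies the approximate tensorization inequality
\begin{equation}\label{ate}
\rho\Ent_\mu(f)\le\sum_i\mu[\Ent_if],\qquad f>0,
\end{equation}
as well as $\CC(\rho/2)$ and $\LS(\rho)$.
\end{theorem}

\noindent{\bf Comments:}
\begin{enumerate}[(a)]
\item Theorem \ref{tmain}(iii) is the case $P=J_+$, $N=J_+-J$. By \eqref{ate}, each step of the Glauber dynamics also contracts the relative entropy by a factor $1-\rho/n$.
\item The closest earlier result is \cite[Theorem 1]{MS}. It treats $N$ of rank one with diagonal $O(n^{-\delta})$, and its authors note that their proof extends to some scale $n^{-o(1)}$. Theorem \ref{tate} allows any rank and reaches the optimal scale $1/\log n$.
\item The condition of \cite{GSZ} can fail at a much smaller scale. Let $J=\diag(N)-N$ with $N=\varepsilon uu^{\mathsf T}$, where half of the $u_i$ equal $1$ and the others equal $1/2$. The test vector with entries $1$ and $-2$ on the two halves shows that $\lmax(\tanh J)$ is at least of order $n\varepsilon^3$ for small $\varepsilon$.
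\item The Hubbard-Stratonovich transform writes $\mu_{-N,h}$ as an oscillatory Gaussian integral. We analyse it through the complex Langevin equation proposed by Parisi and Klauder \cite{Par,Kla}. The main work is to prove that this equation gives the correct magnetizations, up to an error $n^Ce^{-1/(C\varepsilon)}$. Complex integrals whose exponent has a convex real part were studied by other means in \cite{SW}.
\end{enumerate}

\section{Limits of the criteria}\label{slimits}

The first proposition gives Theorem \ref{tmain}(iv). It also shows that $\tanh J$ cannot be replaced by $J$ in the theorem of \cite{GSZ}.

\begin{proposition}\label{pcounter}
For all large $n$ there is a matrix $J$ with $\lmax(J)\le80/\log n$ such that the average $\bar x$ of the first $\lfloor n^{3/4}\rfloor$ spins satisfies
\[\mu_{J,0}(|\bar x|\le1/2)\le\exp(-n^{3/4}).\]
For this measure, each of $\CC(\rho)$ and $\LS(\rho)$ forces $\rho\le9/\sqrt n$.
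\end{proposition}

For $W\subset S_2(z)$ let $]z,W[\,=\bigcup_{w\in W}]z,w[$. Conjecture 1 of \cite{RS} concerns graphs with the counting measure and unit rates. It predicts that $\kappa>0$ if $\big|]z,W[\big|>|W|$ for all $z$ and all non-empty $W\subset S_2(z)$. By completing a local configuration considered in \cite{RS}, we obtain a counterexample.

\begin{proposition}\label{pconj}
For every $n\ge2$ there is a graph on $2n+3$ vertices which satisfies this hypothesis and has $\kappa\le4\log5-\frac13\log n$.
\end{proposition}

\section{Appendix A}

The orientation and the product form in the first lemma go back to \cite{Hil,Leo}.

\begin{lemma}\label{lbridge}
Given $\nu_0,\nu_1$, there are an orientation $z\to z'$ of some of the edges and functions $f,g\ge0$ with the following properties.
\begin{enumerate}[(i)]
\item Every directed path is a geodesic, and all geodesics with the same start and end are directed.
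\item With $L_\to(z,z')=L(z,z')\1_{z\to z'}$, one has
\[\widehat\pi(x,y)\,\nu_t^{x,y}(z)=m(x)f(x)\,e^{tL_\to}(x,z)\,e^{(1-t)L_\to}(z,y)\,g(y).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the support of $\widehat\pi$. Since $s\log s$ has slope $-\infty$ at $0$, $\Sigma$ contains the support of every optimal coupling. By Kantorovich duality there is a $1$-Lipschitz $\phi$ with $\phi(y)-\phi(x)=d(x,y)$ on $\Sigma$, so every coupling supported in $\Sigma$ is optimal. Lagrange multipliers then give $\widehat\pi(x,y)=f(x)g(y)R(x,y)$ on $\Sigma$. We extend $f$ and $g$ by zero outside the supports of $\nu_0$ and $\nu_1$.

Write $z\to z'$ if $z'$ immediately follows $z$ on a geodesic from $x$ to $y$, for some $(x,y)\in\Sigma$. Since $\phi$ increases by one along each arrow, directed paths are geodesics.

Suppose that $(x,y),(x',y')\in\Sigma$ and $z\in[x,y]\cap[x',y']$. The triangle inequality through $z$ shows that exchanging the two targets does not increase the cost. Hence $(x,y')\in\Sigma$ and $z\in[x,y']$. Now take a directed path, possibly of length zero, from a point $x$ of the support of $\nu_0$ to a point $y$ of the support of $\nu_1$. Making this exchange at each vertex of the path in turn shows that $(x,y)\in\Sigma$. Every directed path of positive length extends to such a path, and (i) follows.

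By (i), $m(x)e^{tL_\to}(x,z)$ equals $t^{d(x,z)}R(x,z)$ if a directed path leads from $x$ to $z$, and it vanishes otherwise. This gives (ii).
\end{proof}

The next lemma is the theorem of \cite{GSZ}. We include a short proof for completeness and claim no novelty for it. The weight $1+T_{jk}x_jx_k$ is used in a similar way in \cite{BLO}.

\begin{lemma}\label{lgsz}
If $\gamma=1-\lmax(\tanh J)>0$, then $\mu_{J,h}$ satisfies \eqref{poinc} for every $h$.
\end{lemma}

\begin{proof}
Let $T=\tanh J$ and $w_k=e^{h_kx_k}\prod_{j\ne k}(1+T_{jk}x_jx_k)$, so that $\mu/w_k$ does not depend on $x_k$. For arbitrary functions $\theta_k$, put $u_k=x_k\theta_k(x_1,\dots,x_{k-1})/w_k$. Then $\E_ku_k=0$. For $j<k$ the function $(1+T_{jk}x_jx_k)u_j$ does not depend on $x_k$, so it is orthogonal to $u_k$. Hence
\[\mu\Big[\Big(\sum_ku_k\Big)^2\Big]=\sum_{j,k}(I-T)_{jk}\,\mu[x_ju_j\,x_ku_k]\ge\gamma\sum_k\mu[u_k^2].\]
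The linear map $\theta\mapsto\sum_ku_k$ is thus injective on a space of dimension $2^n-1$. So every centered $f$ can be written as $\sum_ku_k$, and
\[\Var_\mu(f)=\sum_k\mu[(f-\E_kf)u_k]\le\Big(\sum_k\mu[\Var_kf]\Big)^{1/2}\big(\Var_\mu(f)/\gamma\big)^{1/2}.\qedhere\]
\end{proof}

\begin{lemma}\label{lclip}
Let $F$ be convex and $1$-Lipschitz on $[-1,1]^n$. Then $\sum_i[\partial_iF]_-^2\le4$. For each $\tau>0$ there is a function $\widehat F$ on $\{-1,1\}^n$ with
\[|F-\widehat F|\le\frac1{4\tau},\qquad|\partial_i\widehat F|\le2\tau,\qquad\sum_i[\partial_i\widehat F]_-^2\le4.\]
\end{lemma}

\begin{proof}
On $\{-1,1\}^n$, $F$ is a maximum of finitely many affine functions whose slopes $g$ satisfy $|g|\le1$. If the maximum at $x$ is attained with slope $g$, then $[\partial_iF(x)]_-\le2|g_i|$. Define $\widehat F$ by truncating all the coordinates of all the slopes to $[-\tau,\tau]$. The same bound applies to $\widehat F$, and $\sum_i(|g_i|-\tau)_+\le|g|^2/(4\tau)$.
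\end{proof}

\begin{lemma}\label{lherbst}
If \eqref{ate} holds with $0<\rho\le1$, then $\mu$ satisfies $\LS(\rho)$ and $\CC(\rho/2)$.
\end{lemma}

\begin{proof}
One has $\Ent_if\le\E_i[f\log(f/u)-f+u]$ for every $u>0$. Take $f=e^G$, and take for $u$ the smaller and then the larger of the two values of $f$. With $\Phi(a)=e^a-1-a$ this gives
\[\Ent_ie^G\le\E_i\big[\Phi(-[\partial_iG]_-)e^G\big],\qquad\Ent_ie^G\le\E_i\big[\Phi([\partial_iG]_+)e^G\big].\]
The first bound gives $\LS(\rho)$, because $\Phi(-a)\le a(1-e^{-a})$ for $a\ge0$.

Recall Herbst's argument: if $\Ent_\mu e^{sF}\le vs^2\mu[e^{sF}]$ for $0\le s\le\lambda$, then $\log\mu[e^{\lambda(F-\mu[F])}]\le v\lambda^2$. For $F$ $1$-Lipschitz in the Hamming distance, Hoeffding's bound $\Ent_ie^{sF}\le\frac{s^2}8\E_ie^{sF}$ gives $v=n/(8\rho)$. For convex $1$-Lipschitz $F$, the bound $\Phi(-a)\le a^2/2$ and Lemma \ref{lclip} give $v=2/\rho$.

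For the lower tail, take $\widehat F$ with $\tau=1/(2\lambda)$. Since $\Phi(a)\le3a^2/4$ on $[0,1]$, Herbst's argument applies to $-\widehat F$ with $v=3/\rho$. Thus
\[\log\mu[e^{-\lambda(F-\mu[F])}]\le\lambda^2+3\lamb2/\rho\le4\lambda^2/\rho.\]
Markov's inequality concludes the proof in all three cases.
\end{proof}

\section{Appendix B}

\subsection{Proofs of Theorem \ref{tgraph} and Theorem \ref{tcurv}}

\begin{proof}[Proof of Theorem \ref{tgraph}]
We use the notation of Lemma \ref{lbridge}. The adjoint of $L_\to$ in $L^2(m)$ is $L_\leftarrow(z,u)=L(z,u)\1_{u\to z}$. With $f_t=e^{tL_\leftarrow}f$ and $g_t=e^{(1-t)L_\to}g$, one has $\widehat\nu_t=mf_tg_t$. For $0<t<1$ the support of $\widehat\nu_t$ does not depend on $t$. For $z$ in this support, set
\[A_z(u)=L_\leftarrow(z,u)\frac{f_t(u)}{f_t(z)},\qquad B_z(w)=L_\to(z,w)\frac{g_t(w)}{g_t(z)}.\]
This pair is admissible, and $\partial_t\widehat\nu_t=(|A|_1-|B|_1)\widehat\nu_t$. Expanding $\langle f,L_\to^ke^{L_\to}g\rangle_m$ for $k=1,2$ gives
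\begin{equation}\label{moments}
\int|A|_1\,d\widehat\nu_t=\int|B|_1\,d\widehat\nu_t=W_1(\nu_0,\nu_1),\qquad\int|A|_1|B|_1\,d\widehat\nu_t=T_2(\widehat\pi).
\end{equation}
For a fixed function $\phi$, differentiating $\langle f_t,\phi g_t\rangle_m$ twice produces the double commutator of $L_\to$ with $\phi$:
\[\frac{d^2}{dt^2}\int\phi\,d\widehat\nu_t=\sum_{z\to z'\to z''}Q(z,z'')\ell(z')\big(\phi(z)-2\phi(z')+\phi(z'')\big),\]
where $Q(z,z'')=m(z)f_t(z)L^2(z,z'')g_t(z'')$. By reversibility,
\begin{equation}\label{mid}
Q(z,z'')\ell(z')=\widehat\nu_t(z')A_{z'}(z)B_{z'}(z'').
\end{equation}
If two arrows join $z$ to $z''$, then all the midpoints occur in the sum above, by Lemma \ref{lbridge}(i). For such a pair, define $r$ and $s$ by
\[e^r=\frac{\prod_{z'}f_t(z')^{2\ell(z')}}{f_t(z)f_t(z'')},\qquad e^s=\frac{\prod_{z'}g_t(z')^{2\ell(z')}}{g_t(z)g_t(z'')}.\]
Then $Qe^r=\widehat\nu_t(z'')\Pi_{z'',z}(A_{z''})$ and $Qe^s=\widehat\nu_t(z)\Pi_{z,z''}(B_z)$.

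Let $\varphi(t)=\HR(\widehat\nu_t|m)$. Take $\phi=\log(f_tg_t)$ and use $\sum Q=\int|A|_1|B|_1d\widehat\nu_t$ to get
\begin{align*}
\varphi''(t)&=\int(|A|_1-|B|_1)^2d\widehat\nu_t-\sum_{(z,z'')}Q\,(r+s)\\
&=\int(|A|_1^2+|B|_1^2)\,d\widehat\nu_t-\sum_{(z,z'')}Q\,(2+r+s).
\end{align*}
Now $2+r+s\le e^{\omega+r}+e^{\omega+s}-2\omega$ with $\omega=\omega(z,z'')$. Rewriting $\sum Q\omega$ by \eqref{mid}, we obtain
\begin{equation}\label{boch}
\varphi''(t)\ge\int\Gamma_z^\omega(A_z,B_z)\,d\widehat\nu_t(z).
\end{equation}
Both assertions follow from \eqref{moments}, \eqref{boch}, Jensen's inequality and the continuity of $\varphi$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcurv}]
\emph{Lower bounds.} Fix $z$ and identify $S_1(z)$ with $\{1,\dots,n\}$. The matrix $S=(J_{ij}z_iz_j)$ has the same spectrum as $J$, and $\Pi_{z,\sigma_i\sigma_jz}(a)=2e^{2S_{ij}}a_ia_j$. Choose the symmetric weight $\omega(z,\sigma_i\sigma_jz)=(\theta-2)J_{ij}z_iz_j$. Then $\omega(\sigma_iz,\sigma_jz)=(2-\theta)S_{ij}$, and
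\begin{align*}
\Gamma_z^\omega(a,b)&=|a|^2+|b|^2-\sum_{i,j}(e^{\theta S_{ij}}-1)(a_ia_j+b_ib_j)+2(2-\theta)\langle a,Sb\rangle\\
&\ge|a|^2+|b|^2-\langle a-b,S(a-b)\rangle+(1-\theta)\langle a+b,S(a+b)\rangle-\langle a,E_\theta a\rangle-\langle b,E_\theta b\rangle.
\end{align*}
Admissible vectors have disjoint supports, so $|a\pm b|^2=|a|^2+|b|^2$. For the best $\theta$ we get
\[\Gamma_z^\omega(a,b)\ge\rho(|a|^2+|b|^2)\ge\frac\rho n(|a|_1+|b|_1)^2.\]
Theorem \ref{tgraph} gives the bounds on $\kappa$ and $\kappa_1$.

Let $(X,Z)$ have law $\Lambda(x,z)=\sum_y\widehat\pi(x,y)\nu_t^{x,y}(z)$. Under $\nu_t^{x,y}$, each coordinate where $x$ and $y$ differ is flipped independently with probability $t$. Hence $\mathbb P(Z_i\ne X_i|X)=tp_i(X)$. By Lemma \ref{lbridge}, $\Lambda(x,z)B_z(i)$ equals $\Lambda(x,\sigma_iz)/t$ if $z_i=x_i$, and it vanishes otherwise. So $B_Z(i)$ has conditional mean $p_i(X)$ and is carried by an event of conditional probability $1-tp_i(X)$. We apply the Cauchy-Schwarz inequality and argue symmetrically for $A$. Then \eqref{boch} gives
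\begin{equation}\label{marton}
\varphi''(t)\ge\rho\int\sum_i\frac{p_i^2}{1-tp_i}\,d\nu_0+\rho\int\sum_i\frac{q_i^2}{1-(1-t)q_i}\,d\nu_1\ge\rho\,\widetilde T_2(\widehat\pi).
\end{equation}

\emph{Functional inequalities.} This step follows \cite{Mar,RS}. With $\nu_0=\mu$, divide \eqref{conv} by $t$ and let $t\to0$. This gives
\[W_1^2\le\frac n{2\rho}\HR(\nu_1|\mu),\qquad\widetilde T_2(\widehat\pi)\le\frac2\rho\HR(\nu_1|\mu).\]
The quantity $|\nu_1[F]-\mu[F]|$ is at most $W_1$ if $F$ is $1$-Lipschitz for the Hamming distance. It is at most $2\widetilde T_2^{1/2}$ if $F$ is convex and $1$-Lipschitz, by the subgradient inequality. Taking for $\nu_1$ the measure $\mu$ conditioned on the deviation event proves $\CC(\rho)$.

Next take $\nu_0=f\mu$ with $f>0$, $\mu[f]=1$, and take $\nu_1=\mu$. Then $\varphi'(0)=\int\sum_ip_i\,\partial_i\log f\,d\nu_0$. Put $a_i=[\partial_i\log f]_-$. Taylor's formula and \eqref{marton} give
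\[\Ent_\mu(f)\le\int\sum_i\Big(p_ia_i-\rho\big[(1-p_i)\log(1-p_i)+p_i\big]\Big)d\nu_0\le\int\sum_i\rho\,\Phi(-a_i/\rho)\,d\nu_0,\]
with $\Phi$ as in Lemma \ref{lherbst}. Since $\rho\le1$ and $\Phi(-a)/a^2$ decreases, $\rho\Phi(-a/\rho)\le\Phi(-a)/\rho\le a(1-e^{-a})/\rho$. This proves $\LS(\rho)$.

\emph{Upper bound.} Let $u$ be a unit eigenvector for $\lmax(J)$, and let $\nu_0,\nu_1$ be the product measures with means $-\tau u$ and $\tau u$. The optimal couplings are those under which each pair $(x_i,y_i)$ is optimally coupled. Since $R(x,y)=\sqrt{\mu(x)\mu(y)}$, $\widehat\pi$ has maximal Shannon entropy among them, so it is a product. Hence $\widehat\nu_{1/2}$ is uniform, and as $\tau\to0$,
\[\tfrac12\varphi(0)+\tfrac12\varphi(1)-\varphi(\tfrac12)=\tfrac12\tau^2(1-\lmax(J))+o(\tau^2),\qquad\widetilde T_2(\widehat\pi)=4\tau^2+o(\tau^2).\]
Comparing with \eqref{conv} gives $\widetilde\kappa_2\le1-\lmax(J)$.
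\end{proof}

\subsection{Proof of Theorem \ref{tconc}}
Let $a_i=10\gamma^{-2}[\partial_iF]_\pm^2\le1$ and $a=\sum_ia_i$. We prove \eqref{bg} by induction on $n$, the case $n=0$ being trivial. The map $h\mapsto\mu_h$ extends continuously to $[-\infty,\infty]^n$, where infinite fields correspond to conditioning. So conditional measures satisfy the hypothesis. Suppose that
\[\delta:=\max_{h\in[-\infty,\infty]^n}\Big\{\log\mu_h[e^F]-\mu_h[F]-\tfrac12\log\mu_h[e^a]\Big\}>0.\]
By induction the maximum is attained at a finite $h$. Write $\nu=\mu_h$ and $\widetilde\nu\propto e^a\nu$.

Fix $j$. Let $q=\nu(x_j=1)$ and $\nu^\pm=\nu(\cdot|x_j=\pm1)$, and put
\[\Delta=\nu^+[F]-\nu^-[F],\qquad b=\frac{\nu^+[e^a]-\nu^-[e^a]}{\nu[e^a]},\qquad g_\pm=\widetilde\nu[1-e^{-a_j}\,|\,x_j=\pm1].\]
Varying $h_j$ produces the measures $\nu_s=\nu+s(\nu^+-\nu^-)$, $-q\le s\le1-q$. By maximality, the affine function $\nu_s[e^F]/\nu[e^F]$ lies below $e^{s\Delta}\sqrt{1+sb}$, with equality at $s=0$. It is therefore the tangent $1+s(\Delta+b/2)$. Also the second derivative $\Delta^2+\Delta b-b^2/4$ is non-negative, so that $|b|\le5|\Delta|$.

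At the endpoints $s_+=1-q$ and $s_-=-q$, the induction hypothesis applies to $\nu^\pm$ with $a-a_j$ in place of $a$. Since $\delta>0$, it gives
\[1+s_\pm\Big(\Delta+\frac b2\Big)\le e^{s_\pm\Delta}\sqrt{(1+s_\pm b)(1-g_\pm)}\le\frac{e^{2s_\pm\Delta}+(1+s_\pm b)(1-g_\pm)}2.\]
Together with $g_\pm\le1$, this yields
\[(1+s_\pm b)g_\pm\le\min\big\{e^{2s_\pm\Delta}-1-2s_\pm\Delta,\ 1+5|s_\pm\Delta|\big\}\le6s_\pm^2\Delta^2.\]
For the last inequality, use the first term if $|s_\pm\Delta|\le1$ and the second otherwise. Since $\widetilde\nu(x_j=\pm1)=(1+s_\pm b)\,\nu(x_j=\pm1)$, we obtain
\begin{equation}\label{onesite}
\widetilde\nu[1-e^{-a_j}]\le6q(1-q)\Delta^2=6\Var_\nu(\nu[F|x_j]).
\end{equation}

Let $V=\sum_j\Var_\nu(\nu[F|x_j])$ and $G=\sum_j\nu[F|x_j]$. Then $V=\Cov_\nu(F,G)$. By \eqref{poinc}, $\Var_\nu(G)\le V/\gamma$ and $\Var_\nu(F)\le\gamma\,\nu[a]/10$. Hence $V\le\Var_\nu(F)/\gamma\le\nu[a]/10$. Summing \eqref{onesite} over $j$ and using $\widetilde\nu[a]\ge\nu[a]$ gives $(1-e^{-1})\nu[a]\le0.6\,\nu[a]$. So $a=0$ and $F$ is constant, which contradicts $\delta>0$. This proves \eqref{bg}.

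Let $F$ be $1$-Lipschitz for the Hamming distance. We may assume $s\le n$. Applying \eqref{bg} to $\lambda F$ with $\lambda=\gamma^2s/(10n)$ gives the tail bound $e^{-\gamma^2s^2/(20n)}$.

Let $F$ be convex and $1$-Lipschitz, and let $\lambda\ne0$. Apply \eqref{bg} to $\lambda\widehat F$, where $\widehat F$ is given by Lemma \ref{lclip} with $\tau=\gamma/(2\sqrt{10}|\lambda|)$. With the appropriate choice of sign,
\[\log\mu[e^{\lambda(F-\mu[F])}]\le\sqrt{10}\,\lambda^2/\gamma+20\lambda^2/\gamma^2\le24\lambda^2/\gamma^2.\]
Both tails are then at most $e^{-\gamma^2s^2/96}$, and $\CC(\gamma^2/40)$ follows. \qed

\subsection{Proof of Theorem \ref{tcov}}
We may assume $0<\varepsilon\le1$. Write $N_{jk}=v_j\cdot v_k$ with $v_j\in\R^n$, $|v_j|^2\le\varepsilon$. The dot is bilinear on $\mathbb C^n$. Let $\mm(h)$ be the mean of $\mu_{-N,h}$, so that $\nabla\mm$ is its covariance matrix.

The letter $C$ denotes universal constants that may change from line to line. We write $X\approx Y$, and call $X-Y$ \emph{negligible}, if $|X-Y|\le n^Ce^{-1/(C\varepsilon)}$. Negligible quantities stay negligible under square roots and under multiplication by fixed powers of $n$ and $1/\varepsilon$. By taking $c$ small we can make each of the finitely many negligible bounds below smaller than $\min(\varepsilon,1/4)$. All estimates are uniform in $h$.

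\medskip\noindent\emph{Step 1: a contracting complex diffusion.}
Fix a smooth odd function $\chi$ with $0\le\chi'\le1$, equal to the identity on $[-\frac14,\frac14]$ and constant on $[\frac12,\infty)$. Define
\[\tau(\alpha+\ii s)=\tanh(\alpha+\ii\chi(s)),\qquad\psi(\alpha+\ii s)=\tau(\alpha+\ii s)+\ii(s-\chi(s)).\]
These maps are odd, commute with conjugation and have bounded derivatives of every positive order. Also $|\tau|\le1$.

The map $\psi$ is monotone on $\R^2$. Indeed, let $w=w_1+\ii w_2=\cosh^{-2}(\alpha+\ii\chi(s))$. Then $\re(1/w)=\frac12(1+\cosh2\alpha\cos2\chi(s))\ge\frac12$, so $w_2^2\le2w_1$. The quadratic form of the Jacobian of $\psi$ is therefore
\[w_1(p^2+\chi'q^2)+(1-\chi')(w_2pq+q^2)\ge(w_1-w_2^2/4)p^2\ge0.\]

For $\xi\in\mathbb C^n$ put $\tau_j=\tau(h_j+v_j\cdot\xi)$, $s_j=\im(v_j\cdot\xi)$ and $b(\xi)=\xi+\sum_jv_j\psi(h_j+v_j\cdot\xi)$. Let $\Xi_t(\xi)$ solve
\[d\Xi_t=-b(\Xi_t)\,dt+\ii\sqrt2\,dB_t,\qquad\Xi_0=\xi,\]
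where $B$ is a Brownian motion in $\R^n$. Let $\Lc$ be its generator and $P_t$ its semigroup. Since $b(\xi)-\xi$ is monotone on $\R^{2n}$, two solutions driven by the same noise approach each other at rate $e^{-t}$. So there is a unique invariant law. We write $\E$ for its expectation and set
\[\widetilde\mm_j(h)=\E\tau_j.\]
The invariant law is stable under conjugation, so $\widetilde\mm_j$ is real and $\E s_j=0$.

Each derivative of the flow solves the same contracting linear equation, with a source made of derivatives of lower order. By induction on the order, one has surely
\begin{equation}\label{flow}
\|\nabla_\xi^k\Xi_t\|\le n^Ce^{-t},\qquad\|\nabla_h^k\Xi_t\|\le n^C,\qquad1\le k\le5.
\end{equation}
In particular $\widetilde\mm$ is $C^2$, with derivatives up to order two bounded by $n^C$. The same is clear for $\mm$.

\medskip\noindent\emph{Step 2: the stationary process rarely leaves the region where $b$ is holomorphic.}
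The real part of $\Xi_t$ has no noise and $|\re\psi|\le1$. So under the invariant law $|\re\xi|\le n$, and $r:=\re b$ satisfies $|r|\le2n$.

If $F$ is real and $K$-Lipschitz, then $P_tF$ is $Ke^{-t}$-Lipschitz. The martingale $P_{T-t}F(\Xi_t)$ then has quadratic variation at most $K^2$. Letting $T\to\infty$ gives $\E e^{F-\E F}\le e^{K^2/2}$. Hence $\E|\xi|^2\le n^C$, $\E s_j^2\le\varepsilon$, and $|s_j|\ge1/8$ with probability at most $2e^{-1/(128\varepsilon)}$.

Let $\Omega=\{\xi:\max_j|s_j|<1/4\}$. Let $\Theta=\sum_j\vartheta(s_j)$, where $\vartheta$ is smooth with values in $[0,1]$, vanishes on $[-\frac18,\frac18]$ and equals $1$ outside $(-\frac14,\frac14)$. By It\^o's formula, the stationary process is outside $\Omega$ at some time in $[0,t]$ with probability at most
\begin{equation}\label{exit}
\E\Theta+t\,\E|\Lc\Theta|\le(1+t)\,n^Ce^{-1/(C\varepsilon)}.
\end{equation}
On the complementary event the flow up to time $t$ is holomorphic near its starting point, because $b$ is holomorphic on the open set $\Omega$.

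\medskip\noindent\emph{Step 3: integration by parts.}
Write $\xi=p+\ii q$, $D_k=-\ii\partial_{q_k}$ and $\bar D_k=\partial_{p_k}+\ii\partial_{q_k}$. On holomorphic functions, $D$ is the complex gradient and $\bar D$ vanishes. For a vector field $u$ put $\delta u=\sum_k(D_k+b_k)u_k$. Then
\begin{equation}\label{gen}
-\Lc=\delta D+r\cdot\bar D.
\end{equation}
We claim that if $u$ and its derivatives up to order four are bounded by $n^C$, then
\begin{equation}\label{ibp}
\E|\bar Du|\approx0\quad\Longrightarrow\quad\E\,\delta u\approx0.
\end{equation}

The proof adapts the representation of Helffer and Sj\"ostrand \cite{HS}. The matrix $H_{kl}=D_kb_l$ is symmetric everywhere, and $\re H\succeq I$ by the monotonicity of $\psi$. Let $\dot M_t=-M_tH(\Xi_t)$ with $M_0=I$. Then $M_t$ and its derivatives in $\xi$ up to order four are bounded by $n^Ce^{-t}$, as in \eqref{flow}. By the Feynman-Kac formula,
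\[U(\xi)=\int_0^\infty\mathbf E\big[M_tu(\Xi_t(\xi))\big]\,dt\]
solves $HU-\Lc U=u$, where $\mathbf E$ averages over $B$. Its derivatives up to order four are bounded by $n^C$.

If the path stays in $\Omega$ up to time $t$, then $|\bar D(M_tu(\Xi_t))|\le n^Ce^{-t}|\bar Du|(\Xi_t)$. In any case the left side is at most $n^Ce^{-t}$. By stationarity and \eqref{exit}, $\E|\bar DU|\approx0$.

The operators $D_k+b_k$ commute with each other, and $[D_k,D_l+b_l]=H_{kl}$. So $\delta D\delta U=\delta(\delta DU+HU)$, where $\delta D$ acts on each component of $U$. With \eqref{gen} this gives
\[\delta u=-\Lc\,\delta U+\sum_{k,l}\big((D_kr_l)\bar D_lU_k-r_l(\bar D_lb_k)U_k\big).\]
The first term has mean zero by invariance. The others have negligible mean, since $\E|\bar DU|\approx0$ and $\bar Db=0$ on $\Omega$. This proves \eqref{ibp}.

\medskip\noindent\emph{Step 4: the response to the field.}
Fix $j,k$ and let $\phi=\int_0^\infty(P_t\tau_k-\widetilde\mm_k)\,dt$, so that $-\Lc\phi=\tau_k-\widetilde\mm_k$. By \eqref{flow}, the derivatives of $\phi$ of orders $1$ to $5$ are bounded by $n^C$. By \eqref{exit} and the argument used for $U$, $\E|\bar D\phi|\approx0$ and $\E|\bar DD\phi|\approx0$.

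Let $\E'$ and $\Lc'$ correspond to another field $h'$. Keeping $\tau_k$ and $\phi$ fixed, one has $\E'\tau_k-\E\tau_k=\E'(\Lc'-\Lc)\phi$. Letting $h'\to h$ gives
\[\partial_{h_j}\widetilde\mm_k=\E\,\partial_{h_j}\tau_k+\E(\partial_{h_j}\Lc)\phi\approx\1_{j=k}\E(1-\tau_k^2)-\E[D\tau_j\cdot D\phi],\]
because $\partial_{h_j}b=D\tau_j$ on $\Omega$. Apply \eqref{ibp} to $u=\tau_jD\phi$. By \eqref{gen},
\[\delta u=D\tau_j\cdot D\phi+\tau_j(\tau_k-\widetilde\mm_k)-\tau_j\,r\cdot\bar D\phi.\]
We conclude that
\begin{equation}\label{resp}
\partial_{h_j}\widetilde\mm_k\approx\1_{j=k}\E(1-\tau_k^2)+\E[\tau_j\tau_k]-\widetilde\mm_j\widetilde\mm_k.
\end{equation}
In particular
\begin{equation}\label{ricc}
\partial_{h_j}\widetilde\mm_k\approx\partial_{h_k}\widetilde\mm_j,\qquad\partial_{h_j}\widetilde\mm_j\approx1-\widetilde\mm_j^2.
\end{equation}
The true mean $\mm$ satisfies both relations exactly.

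\medskip\noindent\emph{Step 5: identification of $\widetilde\mm$.}
Let $e=\widetilde\mm-\mm$, $\Lambda=n+1/\varepsilon$ and $\mathcal Q=[-\Lambda,\Lambda]^n$. We show that $\nabla e\approx0$ on $\mathcal Q$ by a maximum principle. Let $\eta\le1/4$ be a negligible bound for the errors in \eqref{ricc} and \eqref{edge} below.

On a segment crossing $\mathcal Q$ in direction $j$ one has $|e_j'+(\mm_j+\widetilde\mm_j)e_j|\le\eta$. Suppose that at some point $|e_j|\le2\eta$ and $\mm_j,\widetilde\mm_j\ge-\eta$. Both functions have positive derivative whenever they equal $-\eta$, so they remain at least $-\eta$ to the right of that point. There $|e_j|'\le5\eta$, and hence $e_j\approx0$. Symmetrically, if $|e_j|\le2\eta$ and $\mm_j,\widetilde\mm_j\le\eta$ at some point, then $e_j\approx0$ to its left.

Consider first an edge of $\mathcal Q$, on which $h_k=\Lambda x_k$ with $x_k=\pm1$ for all $k\ne j$. At the point $h_j=\sum_{k\ne j}N_{jk}x_k$ one has
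\begin{equation}\label{edge}
\mm_j\approx0,\qquad\widetilde\mm_j\approx0.
\end{equation}
For $\mm_j$, the other spins equal $x_k$ except with negligible probability, and the field on spin $j$ then vanishes. For $\widetilde\mm_j$, note that $\tau_k\approx x_k$ for $k\ne j$ when $|\re\xi|\le n$. Replace these $\tau_k$ by $x_k$ in the drift. The new drift is still contracting, so driving both diffusions by the same noise shows that $\E\tau_j$ changes negligibly. The new drift and $\tau_j$ are odd functions of $\xi+\sum_{k\ne j}x_kv_k$, so the new mean of $\tau_j$ is zero. This proves \eqref{edge}. By the previous paragraph, $e_j\approx0$ on the whole edge.

Put $W(h)=\int_0^1h\cdot e(th)\,dt$. The first relation in \eqref{ricc} gives $\nabla W\approx e$ on $\mathcal Q$. So $W$ takes the same value at all vertices of $\mathcal Q$, up to a negligible error.

On any segment crossing $\mathcal Q$ in direction $j$, $W$ is negligibly close to a primitive of $e_j$. At an interior extremum of this primitive one has $\mm_j=\widetilde\mm_j$, so $e_j\approx0$ on one side of that point. The extremal value is thus negligibly close to the value at an endpoint. Applying this to the $n$ coordinates in turn shows that $W\approx W(0)=0$ on $\mathcal Q$.

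Finally, on an interval of length at least one, a negligible function whose second derivative is at most $n^C$ has a negligible derivative. We apply this to the primitives of the $e_j$ and then to the $e_j$ themselves. It gives $e\approx0$ and $\nabla e\approx0$ on $\mathcal Q$.

\medskip\noindent\emph{Step 6: conclusion.}
At $h=0$ the subspace $\ii\R^n$ is invariant, so it carries the invariant law. There $\tau_j=\ii t_j$, where $t_j=\tan\chi(s_j)$ is real and centered, and $\E t_j^2\le4\varepsilon$. By Step 5 and \eqref{resp},
\[\Cov(\mu_{-N,0})_{jk}\approx\1_{j=k}(1+\E t_j^2)-\E[t_jt_k].\]
The matrix $(\E[t_jt_k])$ is positive semidefinite. Hence, for $c$ small,
\begin{equation}\label{zero}
\Cov(\mu_{-N,0})\preceq(1+5\varepsilon)I.
\end{equation}

For a general field we use duplicate variables, as in \cite{Leb,PS}. Let $X,Y$ be independent with law $\mu_{-N,h}$, and let $S=\{j:X_j\ne Y_j\}$. Given $S$ and the spins outside $S$, the vector $X_S=-Y_S$ has law $\mu_{-2N_S,0}$, where $N_S$ is the principal submatrix. After halving $c$, \eqref{zero} applies to $2N_S$ completed by zeros. So for $a\in\R^n$,
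\[\Var\langle a,X\rangle=2\,\mathbf E\langle a_S,X_S\rangle^2\le(1+10\varepsilon)\sum_j2\,\mathbb P(j\in S)\,a_j^2=(1+10\varepsilon)\sum_j\Var(X_j)\,a_j^2.\qed\]

\subsection{Proof of Theorem \ref{tate}}
The argument combines entropic independence \cite{AJKPV,CE} with the decomposition of \cite{BB}. Let $\varepsilon=\max_iN_{ii}$ and $\alpha=1+10\varepsilon$. Take $C_0=\max(65,1/c)$, so that Theorem \ref{tcov} applies and $\alpha\le3/2$.

\emph{The case $P=0$.} Let $\mu=\mu_{-N,h}$ have mean $\mm$, and let $\Psi$ be the Legendre transform of its log-Laplace transform. The Hessian of $\Psi$ at $u\in(-1,1)^n$ is the inverse covariance matrix of the tilt with mean $u$. By Theorem \ref{tcov},
\[\alpha\nabla^2\Psi(u)\succeq\diag\big((1-u_i^2)^{-1}\big).\]
The right side is the Hessian of $\sum_i\HR(\nu_i|\mu_i)$ as a function of the mean $u$ of $\nu$, where $\nu_i,\mu_i$ are the marginals. Both functions vanish to first order at $\mm$, and $\Psi(u)\le\HR(\nu|\mu)$. Therefore
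\begin{equation}\label{ei}
\tfrac12|u-\mm|^2\le\sum_i\HR(\nu_i|\mu_i)\le\alpha\HR(\nu|\mu).
\end{equation}
The same holds for the conditional measures of $\mu$, which correspond to principal submatrices of $N$.

Let $H_S$ be the mean entropy of $f$ conditionally on the spins outside $S$. The chain rule and \eqref{ei} give $\sum_{i\in S}(H_S-H_{S\setminus i})\le\alpha H_S$. The average $\bar H_k$ over $|S|=k$ thus satisfies $(k-\alpha)\bar H_k\le k\bar H_{k-1}$. Hence
\begin{equation}\label{ate0}
\Ent_\mu(f)\le K\sum_i\mu[\Ent_if],\qquad K=\prod_{k=2}^n\frac{k-1}{k-\alpha}\le e^{20\varepsilon(1+\log n)}\le e^{50\varepsilon\log n}.
\end{equation}

\emph{The general case.} Write $\mu_{P-N,h}=\int\mu^y\,\varsigma(dy)$, where $\mu^y=\mu_{-N,h+P^{1/2}y}$. The density of $\varsigma$ is proportional to $e^{-|y|^2/2}$ times the partition function of $\mu^y$. By Theorem \ref{tcov}, $\varsigma$ is $(1-p)$-strongly log-concave, with $p=\alpha\lmax(P)<1$.

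Let $\bar f(y)=\mu^y[f]$. Then $\nabla\bar f/\bar f$ is $P^{1/2}$ times the difference of the means of $f\mu^y/\bar f$ and $\mu^y$. So \eqref{ei} gives $|\nabla\bar f|^2/\bar f\le2p\Ent_{\mu^y}(f)$. The Bakry-\'Emery inequality \cite{BE} states that $2(1-p)\Ent_\varsigma(\bar f)\le\int|\nabla\bar f|^2/\bar f\,d\varsigma$. Therefore
\[\Ent_\mu(f)=\int\Ent_{\mu^y}(f)\,d\varsigma+\Ent_\varsigma(\bar f)\le\frac1{1-p}\int\Ent_{\mu^y}(f)\,d\varsigma\le\frac K{1-p}\sum_i\mu[\Ent_if].\]
The last step uses \eqref{ate0} and the fact that conditioning on $y$ lowers the mean conditional entropy. Since $(1-p)/K\ge1-\lmax(P)-65\varepsilon\log n\ge\rho$, we obtain \eqref{ate}. Lemma \ref{lherbst} gives the other statements. \qed

\subsection{Proofs of Proposition \ref{pcounter} and Proposition \ref{pconj}}

\begin{proof}[Proof of Proposition \ref{pcounter}]
Put $q=n^{-1/16}$ and $\varepsilon=8\pi^2/\log n$, so that $q=e^{-\pi^2/(2\varepsilon)}$. Let $B$ be an odd integer in $[q^{-2},2q^{-2}]$, and let $K=\lfloor n/(2B)\rfloor$ and $M=\lfloor n^{3/4}\rfloor$. Among the spins after the first $M$, choose $K$ disjoint blocks of size $B$, with sums $Y_1,\dots,Y_K$. Define $N\succeq0$ by
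\[\langle x,Nx\rangle=\varepsilon\sum_{k=1}^K(Y_k-\bar x)^2,\]
and let $J=\diag(N)-N$. The diagonal entries of $N$ equal $0$, $\varepsilon$ or $\varepsilon K/M^2\le\varepsilon$. So $\lmax(J)\le\varepsilon\le80/\log n$.

The marginal of $\mu=\mu_{J,0}$ on the first $M$ spins is proportional to $Z(\bar x)^K$. Here $Z(s)=\mathbf Ee^{-\varepsilon(Y-s)^2/2}$, and $Y$ is a sum of $B$ independent uniform signs. For odd $y=\pm(2j+1)$,
\[1\ge\frac{\mathbb P(Y=y)}{\mathbb P(Y=1)}=\prod_{l=1}^j\frac{B+1-2l}{B+1+2l}\ge1-\frac{y^2}{2B}.\]
Poisson summation over the odd integers then gives, uniformly for $|s|\le1$,
\[\frac{Z(s)}{\mathbb P(Y=1)}\sqrt{\frac{2\varepsilon}\pi}=1+2\sum_{k\ge1}(-1)^kq^{k^2}\cos(\pi ks)+O\Big(\frac1{\varepsilon B}\Big)=1-2q\cos(\pi s)+o(q).\]
For large $n$ and $|s|\le1/2$ it follows that $Z(1)\ge(1+q)Z(s)$. Since $Kq\ge n^{13/16}/5$,
\[\mu(|\bar x|\le1/2)\le2^M(1+q)^{-K}\le\exp(-n^{3/4}).\]

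By symmetry, $F=M\bar x/2$ is centered and $\mu(F\ge M/4)\ge1/3$. As $F$ is $1$-Lipschitz for the Hamming distance, $\CC(\rho)$ forces $\rho\le8n\log3/M^2\le9/\sqrt n$. Applying $\LS(\rho)$ to $f=1+\1_{\bar x>0}$ forces $\rho=O(n\exp(-n^{3/4}))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pconj}]
Take two cliques $\{z,u_1,\dots,u_n\}$ and $\{w_1,\dots,w_n\}$, and add the edges $u_iw_i$. Add two vertices $a,b$ adjacent to every other vertex. The pairs at distance two are $\{z,w_i\}$, with midpoints $a,b,u_i$, and $\{u_i,w_j\}$ for $i\ne j$, with midpoints $a,b,u_j,w_i$. For each vertex $v$, every point of $S_2(v)$ thus has a midpoint that it shares with no other point of $S_2(v)$. Counting $a$ and $b$ as well gives $\big|]v,W[\big|\ge|W|+2$ for all non-empty $W\subset S_2(v)$.

Let $\nu_0=\delta_z$ and let $\nu_1$ be uniform on the $w_i$. The coupling is unique and $T_2=2$. The measure $\widehat\nu_{1/2}$ gives masses $\frac14,\frac16,\frac16,\frac16,\frac14$ to the sets $\{z\},\{a\},\{b\},\{u_i\}_i,\{w_i\}_i$, and it is uniform on each of them. So \eqref{conv} at $t=1/2$ implies
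\[-\log5-\tfrac5{12}\log n\le\HR(\widehat\nu_{1/2}|m)\le-\tfrac12\log n-\tfrac14\kappa.\qedhere\]
\end{proof}

\end{document}
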